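\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\CAR}{M_{2^\infty}}
\newcommand{\BB}{\mathscr B}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Thomas's question about unitary duals]
{A negative answer to Thomas's question\\
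about unitary duals of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Thomas proved that the unitary duals of all countable amenable groups not
of type I have the same Borel complexity. He asked whether this is the
complexity of $\R^\N/\ell^2$, which Farah had shown to be a lower bound.
We prove that it is strictly greater. More generally, equivalence of the
irreducible representations of a separable $C^*$-algebra is Borel
reducible to a $\sigma$-compact equivalence relation if and only if the
algebra is of type I.

The obstruction is a rigidity theorem in Baire category. On the pure
states of a separable primitive $C^*$-algebra, every Borel homomorphism
to a $\sigma$-compact relation maps a comeager set into one class.
Every Borel cocycle into a separable Banach space not containing $c_0$
is a coboundary on a comeager set, and this condition on the space is
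sharp. The same method gives dichotomies for ergodic measure classes,
for the first cohomology of ergodic actions, and for outer automorphism
groups of $\mathrm{II}_1$ factors.
\end{abstract}
\maketitle

\section{Introduction}

By Glimm's theorem \cite{Glimm}, the irreducible representations of a
separable $C^*$-algebra can be classified by real numbers exactly when
the algebra is of type I. This leaves room for weaker classifications of
the other algebras. For example, two product states of the CAR algebra
are equivalent precisely when a certain series converges \cite{vN}.
We show that no criterion of this kind covers all irreducible
representations of a non-type-I algebra, even if the parameters entering
the series are arbitrary Borel functions of the representation.

Let $E$ and $F$ be equivalence relations on standard Borel spaces. A map
$f$ is a \emph{homomorphism} if $xEy$ implies $f(x)Ff(y)$, and a
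\emph{reduction} if the converse also holds. We write $E\le_BF$ when
there is a Borel reduction, and use $\sim_B$ and $<_B$ accordingly.
For a separable $C^*$-algebra $A$, let $E_A$ be unitary equivalence on
its pure-state space $P(A)$. It is Borel bireducible with unitary
equivalence of irreducible representations; see
\cite[Section~2]{Lupini}. For a second countable locally compact group
$\Gamma$, put $E_\Gamma=E_{C^*(\Gamma)}$. For a sequence space $Y$,
let $E_Y$ be the relation $x-y\in Y$ on $\R^\N$.

\subsection{Thomas's question}

Hjorth \cite{HjorthNotes} showed that the nonsmooth dual of a countable
group cannot be classified by countable structures. Kerr--Li--Pichot
\cite{KLP} and Farah \cite{Farah} extended this to $C^*$-algebras.
Farah's proof gives the lower bound
\begin{equation}\label{eq:farah}
 E_{\ell^2}\le_BE_A\qquad(A\text{ separable and not of type I}).
\end{equation}
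Thomas \cite[Theorem~6.1]{Thomas} then proved that the
infinite-dimensional duals of all countable amenable non-type-I groups
are Borel bireducible with one relation $\equiv_{E_0}$. This is
equivalence of irreducible unitary cocycles over the hyperfinite
probability-preserving relation $E_0$. He asked whether $\equiv_{E_0}$
is Borel bireducible with $E_{\ell^2}$
\cite[Section~6, Question~6.10]{Thomas}. A positive answer would
classify the irreducible representations of every countable amenable
group by real sequences modulo $\ell^2$.

For free groups such a classification is excluded by the universal
countable Borel relation $E_\infty$, which reduces to the dual but not to
$E_{\ell^2}$ \cite[Theorem~6.12]{Thomas}. That argument is unavailable
for amenable groups, because Lupini \cite{Lupini} proved that $E_\infty$
does not reduce to a nuclear spectrum. It also says nothing about
reductions to $E_{\ell^\infty}$. By Rosendal's theorem
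\cite[Proposition~19]{Rosendal}, this relation is universal among
$\sigma$-compact, or $K_\sigma$, equivalence relations, so it lies above
$E_\infty$.

\subsection{The dichotomy for spectra}

Call a sequence $(R_n)$ of symmetric relations on a set a \emph{scale} if
\[
 R_n\cup(R_n\circ R_n)\subseteq R_{n+1}\qquad(n\in\N).
\]
An equivalence relation on a Polish space is of \emph{bounded-distance
type} if it is the union of a scale of closed relations. This includes
all $K_\sigma$ relations and all the relations $E_{\ell^p}$,
$0<p\le\infty$ (Lemma~\ref{lem:examples}). The \emph{Friedman--Stanley
jump} $F^+$ identifies two sequences when they enumerate the same set of
$F$-classes. Let $\BB$ be the smallest class of Borel equivalence
relations that is closed under countable products and jumps and contains
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item the relations of bounded-distance type;
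\item the orbit relations of free Borel actions of separable Banach
spaces that contain no isomorphic copy of $c_0$.
\end{enumerate}

\begin{introtheorem}\label{A}
For a separable $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $A$ is of type I.
\item $E_A$ is Borel reducible to a $K_\sigma$ equivalence relation.
\item $E_A\le_BE_{c_0}\times F$ for some $F\in\BB$.
\end{enumerate}
\end{introtheorem}

The relation $E_A$ is always $F_\sigma$ \cite[Proposition~7]{Farah}, so
Borel rank cannot account for the failure of (ii). Wang \cite{WangF}
recently proved, by Baire category, that there is no universal
$F_\sigma$ equivalence relation. In particular some $F_\sigma$ relations
do not reduce to $E_{\ell^\infty}$. Theorem~\ref{A} shows that every
nonsmooth spectrum is such a relation.

\begin{introtheorem}[Thomas's question]\label{B}
Let $\Gamma$ be a second countable locally compact group not of type I.
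Then $E_{\ell^2}<_BE_\Gamma$, and $E_\Gamma$ is Borel incomparable with
$E_{\ell^\infty}$. The relation $\equiv_{E_0}$ is not Borel reducible to
$E_{\ell^2}$, or to any $K_\sigma$ equivalence relation.
\end{introtheorem}

\subsection{Generic rigidity}

A relation $E$ on a Polish space is \emph{generically $F$-ergodic} if
every Borel homomorphism from $E$ to $F$ maps a comeager set into one
$F$-class. A \emph{cocycle} from $E$ to a Banach space is a map $b$ on
$E$ with $b(x,y)+b(y,z)=b(x,z)$. It is a \emph{generic coboundary} if
$b(x,y)=a(x)-a(y)$ on an invariant comeager Borel set, for some Borel
function $a$.

\begin{introtheorem}\label{C}
Let $A$ be a separable primitive $C^*$-algebra and $Y$ a separable Banach
space.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $E_A$ is generically $F$-ergodic for every $F\in\BB$.
\item If $Y$ does not contain $c_0$, every Borel cocycle $E_A\to Y$ is
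a generic coboundary.
\item If $Y$ contains $c_0$, some Borel cocycle $E_{\CAR}\to Y$ is not a
generic coboundary.
\end{enumerate}
\end{introtheorem}

The reason is that projective Hilbert space has finite diameter, and
that this remains true inside suitable small weak-star open sets. Two
equivalent states in such a set are joined within it by a number of small
unitary moves that does not depend on the states. A homomorphism is
generically bounded on small moves, so it is bounded on the whole part of
an orbit lying in the set. That part is dense. For product states, the
short path passes through superpositions of two product vectors. It
therefore leaves the family used in the proof of \eqref{eq:farah}.

\subsection{Measures, cohomology and automorphisms}

Three other classical dichotomies can be strengthened in the same way.

\begin{introtheorem}\label{D}
Each of the following relations is Borel reducible to a member of $\BB$
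if and only if the stated condition holds, in which case it is smooth.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Equivalence of the ergodic quasi-invariant probability measures of
a countable Borel equivalence relation $R$. The condition is that $R$ be
smooth.
\item Cohomology of $\T$-valued cocycles of an ergodic action of a
countable group that preserves a nonatomic standard probability measure.
The condition is strong ergodicity.
\item Equality modulo inner automorphisms on $\operatorname{Aut}(M)$,
for a $\mathrm{II}_1$ factor $M$ with separable predual. The condition
is that $M$ be full.
\end{enumerate}
\end{introtheorem}

Thomas also asks how $\equiv_{E_0}$ compares with equivalence of ergodic
quasi-invariant measures. We do not decide that question; see
Section~\ref{sec:questions}.

\subsection{Proof dependencies and reading routes}

Section~\ref{sec:prelim} collects the standard facts we use.
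Section~\ref{sec:criterion} proves the rigidity theorem for Polish group
actions with \emph{bounded local orbits}, and involves no operator
algebras. Section~\ref{sec:states} verifies this hypothesis for pure
states and proves Theorem~\ref{C}. Section~\ref{sec:car} deduces
Theorems~\ref{A} and~\ref{B}. Section~\ref{sec:further} proves
Theorem~\ref{D} and can be read without Section~\ref{sec:car}.

Local orbits, and the first half of the proof of Lemma~\ref{lem:bounded},
come from Hjorth's theory of turbulence \cite[Chapter~3]{HjorthBook}.
Our hypothesis adds a uniform bound on the length of chains. It is a
local analogue of the boundedness of topological groups studied by
Rosendal \cite{RosendalOB}. Induction through products and jumps was used
for turbulent actions by Kanovei--Reeken \cite{KR}. The role of $c_0$
parallels its role in Kadets's theorem on bounded primitives of almost
periodic functions \cite{Kadets}.

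\section{Spectra and target relations}\label{sec:prelim}

\subsection{Category}

Let a Polish group $G$ act continuously on a Polish space $X$. We write
$\forall^*$ for ``for comeager many''. This quantifier preserves Borel
sets \cite[Theorem~16.1]{Kechris}. By the Kuratowski--Ulam theorem, a
Borel set $D\subseteq X$ is comeager if and only if the invariant set
\[
 D^*=\{x:\forall^*g\in G\ \ gx\in D\}
\]
is comeager. Call a comeager Borel set $C$ \emph{stable} if
$C\subseteq C^*$. If $D$ is comeager and Borel, then $D\cap D^*$ is
stable, so every comeager set contains a stable one. If $C$ is stable and
$x\in C$ has dense orbit, then $Gx\cap C$ is dense.

Suppose some orbit is dense. Then comeager many points have dense orbit,
and every invariant Borel set is meager or comeager
\cite[Theorem~8.46]{Kechris}. Hence an invariant Borel map from an
invariant comeager Borel set to a standard Borel space is constant on a
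comeager set.

\subsection{Pure states}

For a separable unital $C^*$-algebra $A$, the unitary group with the norm
topology acts continuously on the Polish space $P(A)$ by
$(u\varphi)(a)=\varphi(u^*au)$. Its orbit relation is $E_A$, and the
orbit of $\varphi$ consists of the vector states of its GNS
representation. For nonunital $A$, we regard $P(A)$ as an open invariant
subset of the pure-state space of the unitization. We use the following
facts.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item\label{kadison} If $\pi$ is irreducible, $L\subseteq H_\pi$ is
finite-dimensional and $T$ is a selfadjoint operator on $L$, there is a
selfadjoint $h\in A$ with $\pi(h)|_L=T$. This is Kadison's transitivity
theorem \cite[Theorem~2.7.5]{Pedersen}. Since $L$ reduces $\pi(h)$,
truncating $h$ by functional calculus gives $\norm h\le\norm T$.
\item\label{dense} The vector states of a faithful irreducible
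representation are dense in $P(A)$ \cite[3.4.1]{Dixmier}. Thus some
orbit is dense if $A$ is primitive, and all are dense if $A$ is simple.
\item\label{glimm} If $A$ is of type I, then $E_A$ is smooth. Otherwise
$E_{\CAR}\le_BE_A$. See \cite{Glimm} and \cite[Proposition~3]{Farah}.
\item\label{product} Let $\xi_k,\eta_k$ be unit vectors in
finite-dimensional Hilbert spaces $L_k$. The product states of
$\bigotimes_k\mathcal B(L_k)$ defined by $(\xi_k)$ and $(\eta_k)$ are
pure. They are equivalent if and only if
$\sum_k(1-|\langle\xi_k,\eta_k\rangle|)<\infty$ \cite{vN}.
\end{enumerate}

\subsection{Relations of bounded-distance type}

\begin{lemma}\label{lem:examples}
Every $K_\sigma$ equivalence relation on a Polish space is of
bounded-distance type. If $d_k$ are continuous pseudometrics on a Polish
space and $0<p<\infty$, the same holds for the relations
$\sum_kd_k(x,y)^p<\infty$ and $\sup_kd_k(x,y)<\infty$.
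\end{lemma}

\begin{proof}
Write a $K_\sigma$ relation as a union of symmetric compact sets $K_n$.
Put $R_0=K_0$ and $R_{n+1}=R_n\cup(R_n\circ R_n)\cup K_{n+1}$. These sets
are compact and symmetric. For the other two relations use the closed
sets $\{\sum_kd_k^p\le2^{(p+1)n}\}$ and $\{\sup_kd_k\le2^n\}$.
\end{proof}

Let $E_{\mathrm{sum}}$ be the relation on $2^\N$ defined by
$\sum\{1/(k+1):\alpha(k)\ne\beta(k)\}<\infty$. It is Borel bireducible
with $E_{\ell^1}$, and Hjorth \cite{HjorthBanach} proved that
\begin{equation}\label{eq:hjorth}
 E_{\mathrm{sum}}\not\le_BE_{c_0}.
\end{equation}
See also \cite[Chapter~6]{Kanovei}.

\section{A boundedness criterion for generic ergodicity}
\label{sec:criterion}

In this section a Polish group $G$ acts continuously on a Polish space
$X$, and its orbit relation $E$ is Borel. An \emph{identity neighborhood}
is always open and symmetric. Given an open $U\subseteq X$ and an
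identity neighborhood $V$, a \emph{$(U,V)$-chain of length $N$} is a
sequence $x_0,\dots,x_N$ in $U$ with $x_i\in Vx_{i-1}$ for
$1\le i\le N$.

\begin{definition}
The action has \emph{bounded local orbits} if, for every nonempty open
$U\subseteq X$ and every identity neighborhood $V$, there are a nonempty
open $U_0\subseteq U$ and $N\ge1$ such that any two $E$-equivalent points
of $U_0$ are joined by a $(U,V)$-chain of length $N$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Suppose the action has bounded local orbits and a dense orbit.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $E$ is generically $F$-ergodic for every $F\in\BB$.
\item Every Borel cocycle from $E$ to a separable Banach space not
containing $c_0$ is a generic coboundary.
\end{enumerate}
\end{theorem}

We assume the hypotheses of the theorem for the rest of the section.

\subsection{Boundedness on an open set}

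\begin{lemma}\label{lem:bounded}
Let $(S_n)$ be a scale of Borel relations on $X$. Suppose each orbit is
covered by countably many sets of the form $S_n(y)=\{z:(y,z)\in S_n\}$.
Then every nonempty open $O\subseteq X$ contains a nonempty open $U_0$
for which there are $m\in\N$ and a comeager set $C$ with
\[
 E\cap(C\cap U_0)^2\subseteq S_m.
\]
\end{lemma}

\begin{proof}
Let $V$ range over a countable base of identity neighborhoods, and
consider the Borel sets
\[
 X_{n,V}=\{x:\forall^*v\in V\ \ (x,vx)\in S_n\}.
\]
We first show that their union is comeager. Fix $x$ and cover its orbit
by sets $S_{n_j}(y_j)$. The Borel sets $B_j=\{g:gx\in S_{n_j}(y_j)\}$
cover $G$. Let $B_j'$ be the largest open set in which $B_j$ is comeager.
Then $\bigcup_j(B_j\cap B_j')$ is comeager in $G$. For
$g\in B_j\cap B_j'$, choose $V$ with $Vg\subseteq B_j'$. For comeager
many $v\in V$, both $gx$ and $vgx$ lie in $S_{n_j}(y_j)$. Hence
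$gx\in X_{n_j+1,V}$. As $x$ was arbitrary, the union is comeager.

Consequently some $X_{n,V}$ is comeager in a nonempty open set
$U\subseteq O$. Choose an identity neighborhood $W$ with
$W^2\subseteq V$. Then
\begin{equation}\label{eq:step}
 w\in W\ \text{ and }\ x,wx\in X_{n,V}
 \quad\Longrightarrow\quad(x,wx)\in S_{n+1}.
\end{equation}
Indeed, for comeager many $v\in W$, both $(wx,vwx)$ and $(x,vwx)$ belong
to $S_n$.

Take $U_0$ and $N$ from the definition of bounded local orbits, applied
to $(U,W)$. Let $C$ be a stable subset of the comeager set
$X_{n,V}\cup(X\setminus U)$. Suppose $x,y\in C\cap U_0$ are equivalent.
There are $h_0=1,h_1,\dots,h_N\in G$ with
\[
 h_Nx=y,\qquad h_ix\in U,\qquad h_ih_{i-1}^{-1}\in W.
\]
These conditions are open in $(h_1,\dots,h_{N-1})$. Since $C$ is stable,
we may perturb these elements so that every $h_ix$ lies in $C$. All the
points $h_ix$ then lie in $C\cap U\subseteq X_{n,V}$. By
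\eqref{eq:step}, consecutive points are $S_{n+1}$-related, and so
$(x,y)\in S_{n+N}$.
\end{proof}

\begin{proposition}\label{prop:distance}
If $F$ is of bounded-distance type, then $E$ is generically $F$-ergodic.
\end{proposition}

\begin{proof}
Write $F=\bigcup_nR_n$ for a scale of closed relations, and let $f$ be a
Borel homomorphism from $E$ to $F$. The sets
$S_n=(f\times f)^{-1}(R_n)$ form a scale, and
$Gx\subseteq\bigcup_nS_n(x)$ for every $x$. Take $U_0$, $m$ and $C$ from
Lemma~\ref{lem:bounded}. Shrink $C$ so that it is stable, its points have
dense orbits, and $f$ is continuous on it.

Fix $x\in C\cap U_0$. The set of $y\in C\cap U_0$ with
$(f(x),f(y))\in R_m$ is relatively closed. It contains the dense subset
$Gx\cap C\cap U_0$, so it is all of $C\cap U_0$. Thus the invariant Borel
set $f^{-1}([f(x)]_F)$ is nonmeager, and hence comeager.
\end{proof}

\subsection{Cocycles}

We use the theorem of Bessaga--Pe\l czy\'nski \cite{BP} in the following
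form. If a Banach space does not contain $c_0$, and the sums
$\sum_{k\in I}y_k$ over finite sets $I\subseteq\N$ are uniformly bounded,
then $\sum_ky_k$ converges.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}\textup{(ii)}]
Let $b:E\to Y$ be a Borel cocycle. Apply Lemma~\ref{lem:bounded} to
$S_n=\{(x,y)\in E:\norm{b(x,y)}\le2^n\}$. We obtain a nonempty open
$U_0$, a comeager $C$ and a constant $M$ with
\begin{equation}\label{eq:M}
 \norm{b(x,y)}\le M\qquad(x,y\in C\cap U_0,\ xEy).
\end{equation}
Call a nonempty open set $O$ \emph{$\epsilon$-small} if
$\norm{b(gx,x)}\le\epsilon$ for comeager many $(x,g)$ in the open set
$\{(x,g):x,gx\in O\}$.

\smallskip\noindent
\emph{1. Every nonempty open $O_0\subseteq U_0$ has an $\epsilon$-small
subset, for each $\epsilon>0$.}
Suppose not. For $k\ge1$ we choose $g_k\in G$, a vector $y_k$ with
$\norm{y_k}>\epsilon$, and a nonempty open set
$O_k\subseteq O_{k-1}\cap g_k^{-1}O_{k-1}$, such that
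\begin{equation}\label{eq:approx}
 \forall^*x\in O_k\qquad\norm{b(g_kx,x)-y_k}<2^{-k}.
\end{equation}
Since $O_{k-1}$ is not $\epsilon$-small, Kuratowski--Ulam gives $g_k$
such that $\norm{b(g_kx,x)}>\epsilon$ for nonmeager many
$x\in O_{k-1}\cap g_k^{-1}O_{k-1}$. Cover $\{y:\norm y>\epsilon\}$ by
countably many open balls of radius $2^{-k}$ centered in that set. For
one of them, $b(g_kx,x)$ lies in the ball for nonmeager many such $x$.
Let $y_k$ be its center. The Baire property gives $O_k$.

Fix $m$ and $s\in\{0,1\}^m$. For $x\in O_m$ put $x_m=x$ and
$x_{k-1}=g_k^{s_k}x_k$. Then $x_k\in O_k$, and each map $x\mapsto x_k$ is
a homeomorphism onto an open set. We can therefore choose $x$ so that
$x_0,x_m\in C$ and the inequality in \eqref{eq:approx} holds at $x_k$ for
$1\le k\le m$. The cocycle identity gives
\[
 b(x_0,x_m)=\sum_{k=1}^ms_k\,b(g_kx_k,x_k).
\]
By \eqref{eq:M}, $\norm{\sum_ks_ky_k}\le M+1$. Hence $\sum_ky_k$
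converges, contradicting $\norm{y_k}>\epsilon$.

\smallskip\noindent
\emph{2. The transfer function.}
By step~1 there are decreasing open sets $W_k$ such that $W_k$ is
$2^{-k}$-small. Put $G_k(x)=\{g:gx\in W_k\}$. Let $X_0$ consist of the
points $x$ with dense orbit such that, for every $k$,
\begin{equation}\label{eq:diam}
 \forall^*(g,h)\in G_k(x)^2\qquad\norm{b(gx,hx)}\le2^{-k}.
\end{equation}
This set is Borel and invariant. It is comeager by Kuratowski--Ulam,
because $(x,g,h)\mapsto(hx,gh^{-1},h)$ is a homeomorphism of
$X\times G\times G$.

For $x\in X_0$, let $K_k(x)$ be the set of $y\in Y$ such that
\[
 \{g\in G_k(x):\norm{b(x,gx)-y}<1/j\}
\]
is nonmeager for every $j\ge1$. These sets are closed and decrease with
$k$. They are nonempty because $Y$ is separable and $G_k(x)$ is nonempty
and open. Since $b(x,hx)-b(x,gx)=b(gx,hx)$, condition \eqref{eq:diam}
shows that $K_k(x)$ has diameter at most $2^{-k}$. Let $a(x)$ be the
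unique point of $\bigcap_kK_k(x)$. The graph of $a$ is Borel, so $a$ is
Borel. If $x,x'\in X_0$ are equivalent, the cocycle identity and a right
translation of $G$ give $K_k(x)=b(x,x')+K_k(x')$. Therefore
$b(x,x')=a(x)-a(x')$.
\end{proof}

\subsection{Free actions, products and jumps}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}\textup{(i)}]
Proposition~\ref{prop:distance} treats the relations of bounded-distance
type. Next let $F$ come from a free Borel action of a separable Banach
space not containing $c_0$, and let $f$ be a Borel homomorphism. The
equation $f(x)=b(x,y)\cdot f(y)$ defines a cocycle on $E$, which is Borel
because its graph is. Let $a$ be given by part~(ii). The map
$x\mapsto(-a(x))\cdot f(x)$ is invariant, and so is constant on a
comeager set. On that set $f$ takes values in one orbit.

Countable products are handled by intersecting comeager sets. It remains
to show that generic $F$-ergodicity implies generic $F^+$-ergodicity, for
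Borel $F$. Let $(f_i)_{i\in\N}$ be a Borel homomorphism to $F^+$, and fix
$i$. Each orbit meets only countably many classes of the equivalence
relation $S=(f_i\times f_i)^{-1}(F)$. Apply Lemma~\ref{lem:bounded} with
$S_n=S$. Every nonempty open set contains a nonempty open $U_0$ such that
$f_i$ is a homomorphism on $C\cap U_0$, for some stable set $C$.

Let $X_1$ be the set of $x$ such that $gx\in C\cap U_0$ for nonmeager
many $g$. It is invariant and Borel, and it contains $C\cap U_0$. By
uniformization for nonmeager sections \cite[Theorem~18.6]{Kechris}, there
is a Borel map $x\mapsto g_x$ on $X_1$ with $g_xx\in C\cap U_0$. Send
$x\in X_1$ to $f_i(g_xx)$, and send the rest of $X$ to a fixed point.
This is a Borel homomorphism from $E$ to $F$, and it agrees with $f_i$
modulo $F$ on $C\cap U_0$. Hence $f_i$ maps a comeager subset of $U_0$
into one class.

For each $i$, countably many such sets $U_0$ have dense union. Thus there
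are countably many $F$-classes $D_j$ such that, for comeager many $x$,
every $f_i(x)$ lies in $\bigcup_jD_j$. Each set
$\{x:\exists i\ f_i(x)\in D_j\}$ is invariant and Borel, hence meager or
comeager. It follows that $\{[f_i(x)]_F:i\in\N\}$ is constant on a
comeager set.
\end{proof}

\section{Bounded local orbits for pure states}\label{sec:states}

\subsection{Slices}

For unital $A$, a \emph{slice} of $P(A)$ is a nonempty set of the form
$\{\varphi\in P(A):\varphi(a)>t\}$, with $a$ selfadjoint and $t\in\R$.
The next fact is Choquet's lemma on extreme points.

\begin{lemma}\label{lem:slice}
Every nonempty open subset of $P(A)$ contains a slice.
\end{lemma}

\begin{proof}
Let $W$ be an open subset of the state space $S(A)$ containing a pure
state $\varphi$. We may assume $W\ne S(A)$. By Milman's theorem, the
extreme point $\varphi$ is not in the closed convex hull of the compact
set $S(A)\setminus W$. Separate it from that hull by the Hahn--Banach
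theorem.
\end{proof}

\begin{proposition}\label{prop:states}
For every separable $C^*$-algebra $A$, the unitary action on $P(A)$ has
bounded local orbits.
\end{proposition}

\begin{proof}
The property passes to open invariant subsets, so assume $A$ is unital.
Given $U$ and $V$, choose a slice
$U_0=\{\varphi:\varphi(a)>t\}\subseteq U$. Choose $m$ such that every
unitary within distance $\pi/(2m)$ of $1$ belongs to $V$. We show that
$N=2m$ works.

Let $\varphi,\psi\in U_0$ be equivalent. If they are equal, use a
constant chain. Otherwise they are the vector states of linearly
independent unit vectors $\xi,\eta$ in an irreducible representation
$\sigma$. Let $L$ be the span of $\xi$ and $\eta$. Choose an orthonormal
basis $e_0,e_1$ of $L$ that diagonalizes the compression of $\sigma(a)$
to $L$, with eigenvalues $\lambda_0\ge\lambda_1$. Let $\omega$ be the
vector state of $e_0$.

Multiplying $\xi$ and $e_1$ by scalars of modulus one, we may write
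\[
 \xi=\cos\theta\,e_0+\sin\theta\,e_1,\qquad0\le\theta\le\pi/2.
\]
By \ref{kadison} there is a selfadjoint contraction $h\in A$ with
$i\sigma(h)e_0=e_1$ and $i\sigma(h)e_1=-e_0$. Then
$\sigma(e^{ish})e_0=\cos s\,e_0+\sin s\,e_1$. For $0\le s\le\theta$,
\[
 (e^{ish}\omega)(a)=\lambda_0\cos^2s+\lambda_1\sin^2s
 \ge\lambda_0\cos^2\theta+\lambda_1\sin^2\theta=\varphi(a)>t.
\]
Also $\norm{e^{i\theta h/m}-1}\le\pi/(2m)$. Thus the states
$e^{ij\theta h/m}\omega$, $0\le j\le m$, form a $(U_0,V)$-chain from
$\omega$ to $\varphi$. The same argument joins $\omega$ to $\psi$.
Reverse the first chain and follow it by the second.
\end{proof}

Parts (i) and (ii) of Theorem~\ref{C} follow from
Theorem~\ref{thm:criterion}, Proposition~\ref{prop:states}
and~\ref{dense}.

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{C}\textup{(iii)}]
Let $z_n$ be the matrix $\operatorname{diag}(1,-1)$ in the $n$th tensor
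factor of $\CAR$, and put $f(\varphi)=(\varphi(z_n))_n$. Since
$\norm{uz_n-z_nu}\to0$ for every $u\in\CAR$, the formula
$b(\varphi,\psi)=f(\varphi)-f(\psi)$ defines a Borel cocycle
$E_{\CAR}\to c_0$.

Suppose $b$ were a generic coboundary in $Y$. By Sobczyk's theorem
\cite{Sobczyk}, every copy of $c_0$ in a separable Banach space is
complemented. We may therefore take the transfer function $a$ to have
values in $c_0$. Then $f-a$ is invariant, so there is $w\in\R^\N$ with
$f(\varphi)-w\in c_0$ for comeager many $\varphi$.

Choose a product state $\psi$ with $\psi(z_n)=\pm1$ and
$|\psi(z_n)-w_n|\ge1$ for all $n$. The $G_\delta$ set
\[
 \{\varphi:|\varphi(z_n)-w_n|>1/2\text{ for infinitely many }n\}
\]
contains the dense orbit of $\psi$. It is therefore comeager, a
contradiction.
\end{proof}

\section{The CAR spectrum and Thomas's question}\label{sec:car}

The map $f$ just constructed shows that $E_{\CAR}$ is not generically
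$E_{c_0}$-ergodic. To treat the factor $E_{c_0}$ in Theorem~\ref{A}, we
place a family of product states, of the kind used by Farah, inside a
given comeager set.

\begin{lemma}\label{lem:embed}
If $C\subseteq P(\CAR)$ is invariant, Borel and comeager, then
$E_{\mathrm{sum}}\le_BE_{\CAR}|_C$.
\end{lemma}

\begin{proof}
Put $H_n=(\C^2)^{\otimes n}$. For a unit vector $\xi\in H_n$, let
$p_\xi\in M_{2^n}\subseteq\CAR$ be its rank-one projection, and put
\[
 B(\xi,r)=\{\varphi\in P(\CAR):\varphi(1-p_\xi)<r^2\}.
\]
These sets are nonempty and open. Every nonempty open set contains some
$B(\zeta,\rho)$ with $\zeta\in H_m$ and $m$ as large as desired. To see
this, take a slice inside it. After shrinking the slice, its defining
element lies in $M_{2^m}$. Let $\zeta$ be an eigenvector for the largest
eigenvalue of that element, and take $\rho$ small.

Suppose $B(\zeta,\rho)\subseteq B(\xi,r)$, where $m>n$ and $r<1$. A
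product state extending the vector state of $\zeta$ shows that
$\norm{(1-p_\xi)\zeta}<r$. Normalizing $p_\xi\zeta$ gives a unit vector
$\eta\in H_{m-n}$ with
\begin{equation}\label{eq:near}
 \norm{\zeta-\xi\otimes\eta}<2r.
\end{equation}

Choose dense open sets $O_k$ with $\bigcap_kO_k\subseteq C$, and unit
vectors $q_k^0,q_k^1\in\C^2$ with
$\langle q_k^0,q_k^1\rangle=1-1/(k+1)$. At stage $k$ of the construction
we have unit vectors $\xi_s$, $s\in2^k$, in a common space $H_n$. We
start with any unit vector $\xi_\varnothing\in H_1$. Stage $k$ has one
step for each $s\in2^k$, and the steps of all stages are numbered
consecutively by $j=1,2,\dots$.

Suppose step $j$ is devoted to $s\in2^k$. Choose $0<r_j\le2^{-j}$ with
$r_j\le2^{-j-2}\rho_i$ for all $i<j$. Then choose $\zeta_j$ and $\rho_j$,
with $\zeta_j$ in a longer tensor product than $\xi_s$, such that
\[
 B(\zeta_j,\rho_j)\subseteq O_k\cap B(\xi_s,r_j).
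\]
Take $\eta_j$ as in \eqref{eq:near}. Replace $\xi_s$ by $\zeta_j$, and
replace every other $\xi_t$ by $\xi_t\otimes\eta_j$. At the end of stage
$k$, put $\xi_{si}=\xi_s\otimes q_k^i$ for $i=0,1$.

For $\alpha\in2^\N$, let $\Omega_\alpha$ be the infinite tensor product
of the initial vector, the vectors $\eta_j$ and the vectors
$q_k^{\alpha(k)}$, in the order in which they were appended. Let
$\omega_\alpha$ be its product state. The map
$\alpha\mapsto\omega_\alpha$ is continuous. The vectors $\eta_j$ do not
depend on $\alpha$, so by \ref{product} this map reduces
$E_{\mathrm{sum}}$ to $E_{\CAR}$.

It remains to show that $\omega_\alpha\in C$. After step $j$, in stage
$k$, tensor the current vector $\xi_{\alpha|k}$ with the remaining
factors of $\Omega_\alpha$. This gives a unit vector $\Xi_j$ in the GNS
space of $\omega_\alpha$, and $\norm{\Xi_j-\Xi_{j-1}}<2r_j$. Let $\Xi$ be
the limit. If step $i$ is devoted to $\alpha|k$, then
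$p_{\zeta_i}\Xi_i=\Xi_i$, and so
\[
 \norm{(1-p_{\zeta_i})\Xi}\le\norm{\Xi-\Xi_i}\le\sum_{j>i}2r_j<\rho_i.
\]
Thus the vector state of $\Xi$ lies in every $O_k$. It is equivalent to
$\omega_\alpha$, and $C$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Equality on $2^\N$ is compact, so \ref{glimm} gives
(i)$\Rightarrow$(ii). Lemma~\ref{lem:examples} gives
(ii)$\Rightarrow$(iii). Suppose (iii) holds and $A$ is not of type I. By
\ref{glimm} there is a Borel reduction $(f_1,f_2)$ from $E_{\CAR}$ to
$E_{c_0}\times F$. By Theorem~\ref{C}(i), the preimage $C$ of some
$F$-class under $f_2$ is comeager. It is also invariant and Borel, and
$f_1$ reduces $E_{\CAR}|_C$ to $E_{c_0}$. Lemma~\ref{lem:embed} now
contradicts \eqref{eq:hjorth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The relations $E_{\ell^2}$ and $E_{\ell^\infty}$ belong to $\BB$, so
$E_\Gamma$ reduces to neither. With \eqref{eq:farah} this gives
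$E_{\ell^2}<_BE_\Gamma$. Eventual equality $E_1$ on $(2^\N)^\N$ is
$K_\sigma$, and hence reduces to $E_{\ell^\infty}$. It does not reduce to
any orbit relation of a Polish group \cite[Theorem~4.2]{KL}. Therefore
$E_{\ell^\infty}\not\le_BE_\Gamma$.

Now fix a countable amenable group $\Gamma$ not of type I. By
\cite[Theorem~6.1]{Thomas}, $\equiv_{E_0}$ is Borel bireducible with the
infinite-dimensional part of $E_\Gamma$. The finite-dimensional part is
smooth, being classified by characters. Thus $E_\Gamma$ reduces to the
product of $\equiv_{E_0}$ with equality on $2^\N$. By Theorem~\ref{A},
$\equiv_{E_0}$ does not reduce to any member of $\BB$.
\end{proof}

Lupini \cite{Lupini} proved that all separable nuclear non-type-I
algebras have the Borel degree of the CAR spectrum, and that this degree
is strictly below that of the free group $F_\infty$. Combining this with
Theorem~\ref{A} and \eqref{eq:farah} gives the following chain.

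\begin{corollary}
For every separable nuclear $C^*$-algebra $A$ not of type I,
\[
 E_{\ell^2}<_BE_A\sim_BE_{\CAR}<_BE_{F_\infty}.
\]
\end{corollary}

\section{Further dichotomies}\label{sec:further}

\subsection{Ergodic measure classes}

\begin{proof}[Proof of Theorem~\ref{D}\textup{(i)}]
If $R$ is smooth, each ergodic quasi-invariant measure is concentrated on
one $R$-class, and that class determines the measure class. This gives a
smooth classification.

Suppose $R$ is not smooth. By the Glimm--Effros dichotomy \cite{HKL}
there is an injective Borel reduction $j$ from $E_0$, eventual equality
on $2^\N$, to $R$. By the Feldman--Moore theorem, $R$ is the orbit
relation of a countable group $\{\gamma_n:n\ge1\}$ of Borel
automorphisms. For $\varphi\in P(\CAR)$, let $\mu_\varphi$ be the measure
obtained by restricting $\varphi$ to the diagonal $C(2^\N)$. Put
\[
 m_\varphi=\sum_{n\ge1}2^{-n}(\gamma_n\circ j)_*\mu_\varphi.
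\]
The CAR algebra is generated by the diagonal and the coordinate flips.
Hence, in an irreducible representation, the spectral projection of an
$E_0$-invariant Borel set $B$ lies in the commutant. It follows that
$\mu_\varphi(B)$ is $0$ or $1$ and depends only on the class of
$\varphi$. A Borel set $D$ is $m_\varphi$-null exactly when
$\mu_\varphi(j^{-1}([D]_R))=0$. Thus $m_\varphi$ is quasi-invariant and
ergodic, and $\varphi\mapsto m_\varphi$ is a Borel homomorphism from
$E_{\CAR}$ to measure equivalence.

We claim that the preimage of the class of any measure $m$ is meager.
Put $\nu(B)=m(j(B))$. If $m_\varphi$ is equivalent to $m$, then
$\mu_\varphi\ll\nu$. On the other hand, $\mu_\varphi\perp\nu$ if and only
if for every $k\ge1$ there is a clopen $B$ with $\nu(B)<1/k$ and
$\varphi(1_B)>1-1/k$. This is a $G_\delta$ condition. Choose $x\in2^\N$
with $\nu([x]_{E_0})=0$. Every state equivalent to the product state
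concentrated at $x$ gives $[x]_{E_0}$ measure one. The condition
therefore holds on a dense orbit, and the claim follows.

Composing this homomorphism with a reduction to a member of $\BB$ would
contradict Theorem~\ref{C}(i).
\end{proof}

\subsection{Cohomology and outer automorphisms}

Let $M\subseteq\widetilde M$ be von Neumann algebras with separable
predual and a common faithful normal tracial state. Give the unitary
group $U(M)$ the $\norm\cdot_2$-topology. Fix a set $\mathcal W$ of
unitaries of $\widetilde M$. For finite $K\subseteq\mathcal W$ and
$\epsilon>0$, put
\[
 Z(K,\epsilon)=\{u\in U(M):\norm{[u,w]}_2<\epsilon\text{ for all }w\in K\}.
\]

\begin{lemma}\label{lem:tracial}
Let $\rho$ be a continuous homomorphism from $U(M)$ to a Polish group
$H$. Suppose that the preimages of identity neighborhoods of $H$ generate
the same filter as the sets $Z(K,\epsilon)$. Then the action of $U(M)$ on
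$H$ by left translation has bounded local orbits.
\end{lemma}

\begin{proof}
Scalars lie in every $Z(K,\epsilon)$, and hence in the kernel of $\rho$.
We first show that for each $\epsilon>0$ there is $\delta>0$ such that
every $u\in Z(K,\delta)$ is a scalar multiple of $e^{ih}$, where $h\in M$
is selfadjoint, $\norm h\le\pi$, and
\begin{equation}\label{eq:log}
 e^{ith}\in Z(K,\epsilon)\qquad(0\le t\le1).
\end{equation}
We use the standard device of cutting the spectrum where it has little
mass. Choose $k$ with $4\pi k^{-1/2}<\epsilon/2$. Let $J$ be the open arc
of length $2\pi/k$ centered at $-1$. After multiplying $u$ by a scalar,
its spectral projection on $J$ has trace at most $1/k$. Let $h$ be the
principal argument of $u$. Fix a continuous $\theta:\T\to[-\pi,\pi]$
equal to the principal argument off $J$. Then
$\norm{h-\theta(u)}_2\le2\pi k^{-1/2}$.

Approximate $\theta$ uniformly by trigonometric polynomials, and use
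$\norm{[u^n,w]}_2\le|n|\,\norm{[u,w]}_2$. This gives $\delta$, depending
only on $\epsilon$, such that $\norm{[u,w]}_2<\delta$ implies
$\norm{[\theta(u),w]}_2<\epsilon/2$. Hence $\norm{[h,w]}_2<\epsilon$ for
$w\in K$. Now \eqref{eq:log} follows from
$\norm{[e^{ith},w]}_2\le|t|\,\norm{[h,w]}_2$.

Let $U\subseteq H$ be nonempty and open, and let $V$ be an identity
neighborhood of $U(M)$. Choose $x_0\in U$ and an identity neighborhood
$W$ of $H$ with $W^2x_0\subseteq U$. Choose $K$ and $\epsilon$ with
$\rho(Z(K,\epsilon))\subseteq W$, and take $\delta$ as above. Choose an
identity neighborhood $W_0\subseteq W$ with
$\rho^{-1}(W_0^2)\subseteq Z(K,\delta)$, and put $U_0=W_0x_0$. Take $N$
so large that $\norm{v-1}_2\le\pi/N$ implies $v\in V$.

If $x$ and $\rho(u)x$ lie in $U_0$, then $\rho(u)\in W_0^2$, so
$u\in Z(K,\delta)$. With $h$ as in \eqref{eq:log}, the points
$\rho(e^{ijh/N})x$, $0\le j\le N$, lie in $WU_0\subseteq U$. They form
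the required chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}\textup{(ii)} and \textup{(iii)}]
For an action $\Gamma\curvearrowright(\Omega,\mu)$, take
$M=L^\infty(\Omega)$ and $\widetilde M=M\rtimes\Gamma$. Let $\mathcal W$
be the set of group unitaries, and let $\rho$ be the coboundary map into
the Polish group of $\T$-valued cocycles. Its image is closed if and only
if the action is strongly ergodic \cite{Schmidt}. For a $\mathrm{II}_1$
factor, take $\widetilde M=M$, $\mathcal W=U(M)$ and
$\rho=\operatorname{Ad}$. The image is closed in $\operatorname{Aut}(M)$
if and only if $M$ is full, by the definition in \cite{Connes}.

In both cases the relation in question is the coset relation of the
image, which is a Borel subgroup. If the image is closed, this relation
is smooth. Otherwise let $H$ be its closure. A proper dense Borel
subgroup is meager, so all orbits in $H$ are dense and meager. The
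hypothesis of Lemma~\ref{lem:tracial} holds by the definitions of the two
topologies. Theorem~\ref{thm:criterion}(i) then excludes a reduction to
any member of $\BB$.
\end{proof}

\section{The remaining questions}\label{sec:questions}

Theorem~\ref{D}(i) shows that ergodic measure classes share the
obstruction found here, so that obstruction does not distinguish them
from nuclear spectra. Wang \cite{WangB} proved that unitary equivalence
of arbitrary bounded operators is not Borel reducible to measure
equivalence. We do not know the answer for irreducible representations.

\begin{question}
Is $E_{\CAR}$ Borel reducible to equivalence of probability measures?
Can the measures be taken ergodic and quasi-invariant for $E_0$, as in
Thomas's companion question?
\end{question}

By Theorem~\ref{A}, a separable Banach space that classifies a nonsmooth
spectrum through a free action must contain $c_0$. The translation action
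of $c_0$ on $\R^\N$ does not suffice. Our proof does not apply to actions
with nontrivial stabilizers.

\begin{question}
Is $E_{\CAR}$ Borel reducible to the orbit relation of an action of an
abelian Polish group?
\end{question}

\begin{thebibliography}{99}

\bibitem{BP} C.~Bessaga and A.~Pe\l czy\'nski, \emph{On bases and
unconditional convergence of series in Banach spaces}, Studia Math.
\textbf{17} (1958), 151--164.

\bibitem{Connes} A.~Connes, \emph{Almost periodic states and factors of
type $\mathrm{III}_1$}, J. Funct. Anal. \textbf{16} (1974), 415--445.

\bibitem{Dixmier} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{Farah} I.~Farah, \emph{A dichotomy for the Mackey Borel
structure}, Proceedings of the 11th Asian Logic Conference, World
Scientific, 86--93; arXiv:0908.1943.

\bibitem{Glimm} J.~Glimm, \emph{Type I $C^*$-algebras}, Ann. of Math.
\textbf{73} (1961), 572--612.

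\bibitem{HKL} L.~Harrington, A.~S. Kechris and A.~Louveau, \emph{A
Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math.
Soc. \textbf{3} (1990), 903--928.

\bibitem{HjorthNotes} G.~Hjorth, \emph{Non-smooth infinite-dimensional
group representations}, notes, 1997.

\bibitem{HjorthBanach} G.~Hjorth, \emph{Actions by the classical Banach
spaces}, J. Symbolic Logic \textbf{65} (2000), 392--420.

\bibitem{HjorthBook} G.~Hjorth, \emph{Classification and orbit
equivalence relations}, Amer. Math. Soc., 2000.

\bibitem{Kadets} M.~I. Kadets, \emph{On the integration of almost
periodic functions with values in a Banach space}, Funct. Anal. Appl.
\textbf{3} (1969), 228--230.

\bibitem{Kanovei} V.~Kanovei, \emph{Borel equivalence relations:
structure and classification}, Amer. Math. Soc., 2008.

\bibitem{KR} V.~Kanovei and M.~Reeken, \emph{Some new results on Borel
irreducibility of equivalence relations}, Izv. Math. \textbf{67} (2003),
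55--76.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical descriptive set theory},
Springer, 1995.

\bibitem{KL} A.~S. Kechris and A.~Louveau, \emph{The classification of
hypersmooth Borel equivalence relations}, J. Amer. Math. Soc.
\textbf{10} (1997), 215--242.

\bibitem{KLP} D.~Kerr, H.~Li and M.~Pichot, \emph{Turbulence,
representations, and trace-preserving actions}, Proc. Lond. Math. Soc.
\textbf{100} (2010), 459--484.

\bibitem{Lupini} M.~Lupini, \emph{Solution to Dixmier's Problem about
spectra of $C^*$-algebras}, arXiv:2609.26319.

\bibitem{vN} J.~von Neumann, \emph{On infinite direct products},
Compositio Math. \textbf{6} (1939), 1--77.

\bibitem{Pedersen} G.~K. Pedersen, \emph{$C^*$-algebras and their
automorphism groups}, Academic Press, 1979.

\bibitem{Rosendal} C.~Rosendal, \emph{Cofinal families of Borel
equivalence relations and quasiorders}, J. Symbolic Logic \textbf{70}
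(2005), 1325--1340.

\bibitem{RosendalOB} C.~Rosendal, \emph{A topological version of the
Bergman property}, Forum Math. \textbf{21} (2009), 299--332.

\bibitem{Schmidt} K.~Schmidt, \emph{Asymptotically invariant sequences
and an action of $SL(2,\mathbb Z)$ on the $2$-sphere}, Israel J. Math.
\textbf{37} (1980), 193--208.

\bibitem{Sobczyk} A.~Sobczyk, \emph{Projection of the space $(m)$ on its
subspace $(c_0)$}, Bull. Amer. Math. Soc. \textbf{47} (1941), 938--947.

\bibitem{Thomas} S.~Thomas, \emph{A descriptive view of unitary group
representations}, J. Eur. Math. Soc. \textbf{17} (2015), 1761--1787.

\bibitem{WangF} R.~Wang, \emph{There is no universal $F_\sigma$
equivalence relation}, arXiv:2610.31052.

\bibitem{WangB} R.~Wang, \emph{Comparisons of benchmark equivalence
relations}, arXiv:2610.35025.

\end{thebibliography}
\end{document}
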